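# A short proof of Hynd's trajectory map theorem for the pressureless Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hynd proved that the one-dimensional pressureless Euler equations with a semiconvex interaction potential have a trajectory map with nonincreasing energy, a stability estimate and a quantitative sticky particle property. We give a short, self-contained proof that uses no particle systems. The map is obtained by solving one integral equation in $L^2(\rho_0)$. Its properties follow from the fact that the projection onto nondecreasing functions preserves the order of increments.

## 1. The theorem and its context

The pressureless Euler equations with interaction potential $W$ are
$$
\partial_t\rho+\partial_x(\rho v)=0,\qquad \partial_t(\rho v)+\partial_x(\rho v^2)=-\rho\,(W'*\rho).
$$
We make the assumptions of [H1]:

* $\rho_0$ is a Borel probability measure on $\mathbb R$ with finite second moment.
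* $v_0:\mathbb R\to\mathbb R$ is absolutely continuous.
* $W\in C^1(\mathbb R)$ is even, $|W'(x)|\le C(1+|x|)$, and $W(x)+\frac c2x^2$ is convex for some $c>0$.

Put
$$
S(t)=\frac{\sinh(\sqrt c\,t)}{\sqrt c},\qquad G(y)=\int_0^y|v_0'(x)|\,dx .
$$
As in [H1], absolute continuity is meant on the whole line. Thus $v_0$ and $G$ are uniformly continuous, grow at most linearly, and belong to $L^2(\rho_0)$. Weaker assumptions on $v_0$ are treated in Section 4. Conditional expectations are taken with respect to $\rho_0$, and we write $X(y,t)=X(t)(y)$.

**Theorem** (Hynd [H1, Theorem 1.1]). *There is a locally Lipschitz map $X:[0,\infty)\to L^2(\rho_0)$ with $X(0)=\mathrm{id}$ and*
$$
\dot X(t)=\mathbb E\Big[v_0-\int_0^t(W'*\rho_s)(X(s))\,ds\ \Big|\ X(t)\Big]\quad\text{for a.e. }t\ge0,
\tag{1}
$$
*where $\rho_s=X(s)_\#\rho_0$. It has the following properties.*

*(i) For almost all $s\le t$ we have $E(t)\le E(s)$, where*
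$$
E(t)=\frac12\int\dot X(t)^2\,d\rho_0+\frac12\iint W(X(y,t)-X(z,t))\,d\rho_0(y)\,d\rho_0(z).
$$

*(ii) For $t\ge0$ and $y\ge z$ in $\operatorname{supp}\rho_0$,*
$$
0\le X(y,t)-X(z,t)\le\cosh(\sqrt c\,t)(y-z)+\frac{\sinh(\sqrt c\,t)}{\sqrt c}\int_z^y|v_0'(x)|\,dx .
$$

*(iii) For $0<s\le t$ and $y,z\in\operatorname{supp}\rho_0$,*
$$
\frac{|X(y,t)-X(z,t)|}{\sinh(\sqrt c\,t)}\le\frac{|X(y,s)-X(z,s)|}{\sinh(\sqrt c\,s)} .
$$

### Previous work

For $W=0$, equation (1) is due to Dermoune [D] and was analysed in [H3]. To my knowledge, the only previous proof of the full theorem is the one in [H1]. That proof takes four results on finite sticky particle systems from [H2]: existence, momentum averaging, quantitative stickiness and energy decay. It derives a discrete form of (ii) by analysing collisions. It then lets the number of particles tend to infinity, using narrow compactness, disintegration and uniform integrability. A separate argument gives convergence of the kinetic energies.

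A second line of work uses the projection onto the cone of nondecreasing functions.

* Natile and Savaré [NS] showed, by particle approximation, that for $W=0$ the solution is the projection of the free motion.
* Brenier, Gangbo, Savaré and Westdickenberg [BGSW] treated general forces by differential inclusions, under Lipschitz or uniform continuity assumptions. They obtain stickiness by particle approximation and deduce projection formulas from it. See also [CG].
* Cavalletti, Sedjro and Westdickenberg [CSW] gave a particle-free existence proof for $W=0$ and for the Euler–Poisson system, using Haraux's result on differentiating projections. It does not cover general semiconvex $W$.

More recently, Hynd and Kim [HK] used (1) to prove uniqueness for $W=0$. Xie et al. [X] used particles to construct solutions, not necessarily sticky, for some potentials that are not semiconvex. They describe Hynd's work as the most general existence result previously available with respect to $W$.

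### What is new

The contribution is the proof. Write Newton's law $\ddot X=-F(X)$ as $\ddot X=cX-A(X)$, where $A(X)=F(X)+cX$. By semiconvexity, $A$ maps nondecreasing functions to nondecreasing functions. With $P$ the projection onto such functions, we solve
$$
\ddot Z=cZ-A(X),\qquad X=PZ,\qquad Z(0)=\mathrm{id},\quad \dot Z(0)=v_0 .
\tag{2}
$$
One-line computations bound the increments of $Z$ as in (ii) and (iii). A comparison principle for $P$ transfers these bounds to $X$. Then (1) and (i) follow from (iii) by orthogonality.

For $c=0$, system (2) is the projection formula of [NS, BGSW]. The comparison principle is known in Euclidean $\mathbb R^m$ (Németh and Németh [NN], building on [IN]); we prove it directly in $L^2(\rho_0)$. The new step is to combine this principle with the shift by $c$, so that stickiness is a consequence of the formula.

The proof needs no collision analysis, convergence of measures or differential inclusions. It has one approximation step, in which no velocity or energy has to converge. Beyond basic integration and Hilbert space theory, we use Gronwall's inequality, the Arzelà–Ascoli theorem, and the a.e. differentiability of monotone functions and of Lipschitz curves in a Hilbert space.

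## 2. The cone of nondecreasing functions

Let $H=L^2(\rho_0)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $K$ be the set of $u\in H$ that are nondecreasing on some Borel set of full measure. This is a convex cone containing the constants. It is closed, because a convergent sequence in $H$ has an a.e. convergent subsequence. In particular, integrals of continuous $K$-valued curves lie in $K$.

Define the transitive relation
$$
f\preceq g\iff g-f\in K .
$$
It says that $f(y)-f(z)\le g(y)-g(z)$ for all $y\ge z$ in a set of full measure.

Let $P:H\to K$ be the nearest point projection. As for any closed convex cone, $P$ is $1$-Lipschitz, $P(\alpha f)=\alpha Pf$ for $\alpha\ge0$, and
$$
\langle f-Pf,w\rangle\le0\quad\text{whenever }Pf+w\in K .
\tag{3}
$$

**Lemma 1.** *Let $f,g\in H$.*

*(a) $f-Pf$ is orthogonal to every square integrable Borel function of $Pf$.*

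*(b) (Comparison principle.) If $f\preceq g$, then $Pf\preceq Pg$.*

Part (a) is classical, and the argument for it also appears in [CSW].

*Proof.* Put $a=Pf$ and $b=Pg$.

(a) If $h$ is $1$-Lipschitz, then $x\mapsto x\pm h(x)$ is nondecreasing, so $a\pm h(a)\in K$. By (3), $\langle f-a,h(a)\rangle=0$. The claim follows because Lipschitz functions are dense in $L^2(a_\#\rho_0)$.

(b) Work on a Borel set $D$ of full measure on which $a$, $b$ and $k=g-f$ are nondecreasing. Fix a rational $\lambda$ for which
$$
L=\{y\in D:a(y)\le\lambda\},\qquad R=\{y\in D:a(y)>\lambda\}
$$
are both nonempty. Since $L$ lies to the left of $R$, there is $\theta\in\mathbb R$ with $k\le\theta$ on $L$ and $k\ge\theta$ on $R$. We claim that likewise
$$
b-a\le\theta\ \text{ a.e. on }L,\qquad b-a\ge\theta\ \text{ a.e. on }R .
\tag{4}
$$
Equivalently, we claim that
$$
w=(b-a-\theta)^+\,1_L-(a+\theta-b)^+\,1_R
$$
vanishes a.e.

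The functions $p=\min(a,b-\theta)$ and $q=\max(a,b-\theta)$ are nondecreasing, and
$$
b-\theta-w=p\,1_L+q\,1_R,\qquad a+w=q\,1_L+p\,1_R .
$$
The first identity gives $b-w\in K$, since $p\le q$. The second gives $a+w+M1_R\in K$, where $M=q(z_0)-p(y_0)$ for any fixed $y_0\in L$ and $z_0\in R$. Also $\langle f-a,1_R\rangle=0$ by (a). Hence (3) yields
$$
\langle g-b,w\rangle\ge0\ge\langle f-a,w\rangle .
$$
Subtracting, we get $\langle b-a,w\rangle\le\langle k,w\rangle$. Therefore
$$
\|w\|^2=\langle b-a-\theta,w\rangle\le\langle k-\theta,w\rangle\le0,
$$
where the last inequality holds by the choice of $\theta$. This proves (4).

Remove from $D$ the exceptional sets in (4) for all rational $\lambda$, and let $y<z$ be two remaining points. If $a(y)<a(z)$, then (4) with $\lambda$ between these values gives $(b-a)(y)\le(b-a)(z)$. If $a(y)=a(z)$, the same inequality holds because $b$ is nondecreasing. So $b-a\in K$. ∎

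**Lemma 2.** *Fix $b\in K$.*

*(a) If $0\preceq u\preceq b$, then $u=\varphi(b)$ a.e. for some nondecreasing $1$-Lipschitz $\varphi:\mathbb R\to\mathbb R$.*

*(b) Every bounded sequence $(u_n)$ in $H$ with $0\preceq u_n\preceq b$ has a convergent subsequence.*

*Proof.* (a) For all $y,z$ in a set $D$ of full measure, $u(y)\le u(z)+(b(y)-b(z))^+$. We use the one-sided form of McShane's extension formula, as in [HK]:
$$
\varphi(x)=\inf_{z\in D}\big[u(z)+(x-b(z))^+\big].
$$
Then $\varphi(b(y))=u(y)$ for $y\in D$. The function $\varphi$ is an infimum of nondecreasing $1$-Lipschitz functions and is finite somewhere. So it is finite everywhere, nondecreasing and $1$-Lipschitz.

(b) Write $u_n=\varphi_n(b)$. The numbers $|\varphi_n(0)|\le\|u_n\|+\|b\|$ are bounded. By Arzelà–Ascoli, a subsequence of $(\varphi_n)$ converges pointwise. Since $|u_n|\le\sup_m|\varphi_m(0)|+|b|$, dominated convergence finishes the proof. ∎

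## 3. Proof of the theorem

For $u\in H$ define
$$
\Phi(u)=\frac12\iint W(u(y)-u(z))\,d\rho_0(y)\,d\rho_0(z),\qquad
F(u)(y)=\int W'(u(y)-u(z))\,d\rho_0(z).
$$
The integrand in (1) is then $F(X(s))$. Put $A(u)=F(u)+cu$. We need only the following properties:
$$
\|F(u)\|\le C'(1+\|u\|),\qquad \Phi\in C^1(H)\ \text{ with }\ \nabla\Phi=F,\qquad A(K)\subset K .
\tag{5}
$$

The bound follows from the linear growth of $W'$. The map $F:H\to H$ is continuous by dominated convergence, since every convergent sequence in $H$ has an a.e. convergent subsequence with a majorant in $H$. Differentiating under the integral and using that $W'$ is odd gives $\nabla\Phi=F$. Finally, $A(u)=\psi(u)$, where $\psi(x)=\int\big(W'(x-u(z))+cx\big)\,d\rho_0(z)$ is nondecreasing by semiconvexity.

### Step 1. Solving (2)

For a continuous curve $Y:[0,\infty)\to K$, let
$$
Z[Y](t)=S'(t)\,\mathrm{id}+S(t)\,v_0-\int_0^tS(t-r)\,A(Y(r))\,dr .
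$$
Since $S''=cS$, $S(0)=0$ and $S'(0)=1$, this is a $C^2$ curve in $H$. It solves $\ddot Z=cZ-A(Y)$ with $Z(0)=\mathrm{id}$ and $\dot Z(0)=v_0$.

The integral lies in $K$, and $v_0\preceq G$. Hence $Z[Y](t)\preceq B(t)$, where
$$
B(t)=S'(t)\,\mathrm{id}+S(t)\,G\in K .
$$
By the comparison principle,
$$
0\preceq PZ[Y](t)\preceq B(t).
\tag{6}
$$

We solve $X=PZ[X]$ by Tonelli's delay method. Set $X_n(t)=\mathrm{id}$ for $t\le0$, and for $t\ge0$ set
$$
X_n(t)=PZ_n(t),\qquad Z_n=Z\big[X_n(\cdot-\tfrac1n)\big].
$$
This defines a continuous $K$-valued curve successively on $[0,\frac1n]$, $[\frac1n,\frac2n]$, and so on.

Fix $T>0$. By (5) and $\|Pf\|\le\|f\|$, the function $m_n(t)=\sup_{r\le t}\|X_n(r)\|$ satisfies
$$
m_n(t)\le C_T\Big(1+\int_0^tm_n(r)\,dr\Big),\qquad 0\le t\le T,
$$
with $C_T$ independent of $n$. By Gronwall's inequality, the $X_n$ are uniformly bounded on $(-\infty,T]$. Differentiating the formula for $Z_n$ then bounds $\dot Z_n$ uniformly on $[0,T]$. So the $X_n$ are uniformly Lipschitz on $(-\infty,T]$.

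For each $t$, the sequence $(X_n(t))$ is relatively compact in $H$ by (6) and Lemma 2(b). By Arzelà–Ascoli, a subsequence converges locally uniformly to a locally Lipschitz curve $X:[0,\infty)\to K$. The delayed curves have the same limit. Continuity of $A$ and $P$, with dominated convergence, gives
$$
X(t)=PZ(t)\quad\text{for all }t\ge0,\qquad\text{where }Z=Z[X].
$$
Thus (2) holds, and $X(0)=\mathrm{id}$.

### Step 2. Properties (ii) and (iii)

By (6) and Lemma 2(a), $X(t)$ has a representative
$$
X(y,t)=\varphi_t\big(S'(t)\,y+S(t)\,G(y)\big)
$$
with $\varphi_t$ nondecreasing and $1$-Lipschitz. We use this representative from now on. It is continuous in $y$ and satisfies (ii).

By (2), $\frac{d}{dt}(S'Z-S\dot Z)=S\,(cZ-\ddot Z)=S\,A(X)$. At $t=0$ we have $S'Z-S\dot Z=\mathrm{id}$. Hence, for $t>0$,
$$
-\frac{d}{dt}\,\frac{Z(t)}{S(t)}=\frac1{S(t)^2}\Big(\mathrm{id}+\int_0^tS(r)\,A(X(r))\,dr\Big)\in K .
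$$
Integrating gives $Z(t)/S(t)\preceq Z(s)/S(s)$ for $0<s\le t$. By the comparison principle and the homogeneity of $P$,
$$
0\preceq\frac{X(t)}{S(t)}\preceq\frac{X(s)}{S(s)} .
\tag{7}
$$
This gives (iii) for $y,z$ in a set of full measure. The closure of such a set contains $\operatorname{supp}\rho_0$, so (iii) follows by continuity.

### Step 3. The flow equation

Let $H_t\subset H$ be the closed subspace of square integrable Borel functions of $X(t)$. The orthogonal projection onto $H_t$ is $\mathbb E_t=\mathbb E[\,\cdot\mid X(t)]$. By (7) and Lemma 2(a), $X(t)$ is a Borel function of $X(s)$ when $0<s\le t$. Also $H_0=H$. So
$$
H_t\subset H_s\qquad(0\le s\le t).
\tag{8}
$$

Put $N=Z-X$. Lemma 1(a) says that $N(s)\perp H_s$. Together with (8), this gives
$$
N(s)\perp H_t\quad\text{for }s\le t,\qquad\qquad X(s)\in H_t\quad\text{for }s\ge t .
$$
For almost every $t>0$, the curve $X$ is differentiable at $t$, and then so is $N$. At such a time, left difference quotients show that $\dot N(t)\perp H_t$. Right difference quotients show that $\dot X(t)\in H_t$, as in [H1].

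Let $U(t)=v_0-\int_0^tF(X(s))\,ds$. By (2), $\ddot Z=cN-F(X)$. Integrating this gives
$$
U(t)=\dot X(t)+\Big(\dot N(t)-c\int_0^tN(s)\,ds\Big).
$$
The first term lies in $H_t$, and the second is orthogonal to $H_t$. Hence $\dot X(t)=\mathbb E_tU(t)$, which is (1).

### Step 4. The energy

For every $t\ge0$, put
$$
V(t)=\mathbb E_tU(t),\qquad e(t)=\tfrac12\|V(t)\|^2+\Phi(X(t)).
$$
By Step 3, $V=\dot X$ and $e=E$ almost everywhere. It suffices to show that $e$ is nonincreasing.

Let $s\le t$. By (8), both $U(t)-V(t)$ and $U(s)-V(s)$ are orthogonal to $V(t)\in H_t$. Since $\frac12\|V(t)\|^2-\frac12\|V(s)\|^2\le\langle V(t),V(t)-V(s)\rangle$, we obtain
$$
e(t)-e(s)\le\langle V(t),U(t)-U(s)\rangle+\Phi(X(t))-\Phi(X(s)).
\tag{9}
$$

On $[0,T]$, the curve $V$ is bounded, while $U$ and $\Phi\circ X$ are Lipschitz. So (9) shows that $e(t)-C_Tt$ is nonincreasing on $[0,T]$ for some constant $C_T$. By Lebesgue's theorem on monotone functions, $e$ is differentiable a.e. and
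$$
e(t)-e(s)\le\int_s^te'(r)\,dr .
$$
Now divide (9) by $t-s$ and let $s\uparrow t$. For almost every $t$ this gives
$$
e'(t)\le-\langle V(t),F(X(t))\rangle+\langle F(X(t)),\dot X(t)\rangle=0 .
$$
Thus $e$ is nonincreasing on $[0,\infty)$. This proves (i) and completes the proof of the theorem. ∎

## 4. Two by-products

Neither of the following is needed for the theorem.

### Rough initial velocities

Let $v_0$ be any element of $L^2(\rho_0)$. Then (6) holds with
$$
B(t)=P\big(S'(t)\,\mathrm{id}+S(t)\,v_0\big).
$$
The rest of Step 1, the proof of (7), and Steps 3 and 4 are unchanged. So (1) has a locally Lipschitz solution with $X(0)=\mathrm{id}$ that satisfies (i) and the almost everywhere form (7) of (iii).

If $v_0\in L^2(\rho_0)$ is also locally absolutely continuous, then (ii) and (iii) hold as stated, even when $G\notin H$. To see this, let $\tau_n(x)=\max(-n,\min(x,n))$ and $v_{m,n}=\tau_m\circ v_0\circ\tau_n$. Then $v_{m,n}\preceq G\circ\tau_n\in K$. By the comparison principle, the increments of $P(S'(t)\,\mathrm{id}+S(t)\,v_{m,n})$ are at most those of $S'(t)\,\mathrm{id}+S(t)\,G$ on a set of full measure.

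Let $n\to\infty$ and then $m\to\infty$, so that $v_{m,n}\to v_0$ in $H$. Passing to a.e. convergent subsequences of the projections gives the same bound for $B(t)$, and hence for $X(t)$. The proof of Lemma 2(a) does not use integrability of $b$, so Step 2 applies as written.

### The Euler–Poisson equations

We also recover [H1, Theorem 1.2]. This is the theorem above for $W(x)=|x|$, with $W'=\operatorname{sgn}$ and $\operatorname{sgn}0=0$, with the limits of (ii) and (iii) as $c\to0$, and with $X$ globally Lipschitz.

Steps 1–4 use no property of the force other than (5), and they remain valid for $c=0$ with $S(t)=t$. Apply them to
$$
\sigma=\operatorname{sgn}*\rho_0\in K,\qquad\Phi(u)=\langle\sigma,u\rangle,\qquad F\equiv\sigma .
$$
The result is $X(t)=P(\mathrm{id}+tv_0-\frac{t^2}2\sigma)$, the known formula of [BGSW]. It satisfies the limiting forms of (ii) and (iii), its energy $e$ is nonincreasing, and $\dot X(t)=\mathbb E_t[v_0-t\sigma]$ for almost every $t$.

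It remains to identify the force and the energy. For $u\in K$ and Borel $h$ with $h(u)\in H$,
$$
\langle\sigma,h(u)\rangle=\frac12\iint\operatorname{sgn}(y-z)\,\big(h(u(y))-h(u(z))\big)\,d\rho_0(y)\,d\rho_0(z).
$$
Here $\operatorname{sgn}(y-z)$ may be replaced by $\operatorname{sgn}(u(y)-u(z))$, because $u$ is nondecreasing and the integrand vanishes when $u(y)=u(z)$. Taking $h=\mathrm{id}$, and then general $h$, we find
$$
\Phi(u)=\frac12\iint|u(y)-u(z)|\,d\rho_0(y)\,d\rho_0(z),\qquad
\mathbb E[\sigma\mid u]=(\operatorname{sgn}*u_\#\rho_0)(u).
$$

By (8), $s\mapsto\mathbb E_s\sigma$ has at most countably many discontinuities, and $\mathbb E_t\mathbb E_s=\mathbb E_t$ for $s\le t$. Hence
$$
\dot X(t)=\mathbb E_t\Big[v_0-\int_0^t\mathbb E_s\sigma\,ds\Big],
$$
which is (1) with $W'=\operatorname{sgn}$. Finally, $\Phi\ge0$ on $K$, so $\frac12\|\dot X(t)\|^2\le e(0)$ almost everywhere. Thus $X$ is globally Lipschitz.

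## References

[BGSW] Y. Brenier, W. Gangbo, G. Savaré and M. Westdickenberg, *Sticky particle dynamics with interactions*, J. Math. Pures Appl. 99 (2013), 577–617.

[CG] J. A. Carrillo and S. T. Galtung, *Equivalence of entropy solutions and gradient flows for pressureless 1D Euler systems*, arXiv:2312.04932.

[CSW] F. Cavalletti, M. Sedjro and M. Westdickenberg, *A simple proof of global existence for the 1D pressureless gas dynamics equations*, SIAM J. Math. Anal. 47 (2015), 66–79.

[D] A. Dermoune, *Probabilistic interpretation of sticky particle model*, Ann. Probab. 27 (1999), 1357–1367.

[H1] R. Hynd, *A trajectory map for the pressureless Euler equations*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1902.04197.

[H2] R. Hynd, *Sticky particles and the pressureless Euler equations in one spatial dimension*, arXiv:1804.09340.

[H3] R. Hynd, *Lagrangian coordinates for the sticky particle system*, SIAM J. Math. Anal. 51 (2019), 3769–3795.

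[HK] R. Hynd and H. K. Kim, *Uniqueness of pressureless flow*, arXiv:2610.11927.

[IN] G. Isac and A. B. Németh, *Monotonicity of metric projections onto positive cones of ordered Euclidean spaces*, Arch. Math. 46 (1986), 568–576.

[NN] A. B. Németh and S. Z. Németh, *Isotonicity of the projection onto the monotone cone*, arXiv:1201.4677.

[NS] L. Natile and G. Savaré, *A Wasserstein approach to the one-dimensional sticky particle system*, SIAM J. Math. Anal. 41 (2009), 1340–1365.

[X] A. Xie, E. Alayande, C. Chun, Y. Li, R. Mawalkar, A. Tudorascu and A. Van, *Uniform confinement for one-dimensional pressureless Euler–Poisson: existence and asymptotics*, arXiv:2610.25754.
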